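\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sav}{\operatorname{sav}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}

\title{Beating the Ratio of 2 for Vehicle Routing\\ with Regular Stochastic Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the splittable Vehicle Routing Problem with Stochastic Demands (VRPSD), a capacitated vehicle serves customers in a metric space and learns each independent random demand only on arrival. The best-known approximation ratio is $2$ (Zhao and Xiao, 2026), and no policy that fixes the order of the customers can do better. We give a polynomial-time adaptive policy with ratio $2-\varepsilon_0$, for a constant $\varepsilon_0>0$, in every metric and for every capacity. The guarantee holds even against an optimum that knows all demands in advance. It needs one condition on the distributions: roughly, a customer whose demand can be large must be unlikely to order almost nothing. Fixed-order policies still lose a factor of $2$ under this condition. The constant $\varepsilon_0$ is very small, and we do not compute it.
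\end{abstract}

\section{Introduction}
The Vehicle Routing Problem (VRP)~\cite{DR} asks for a shortest collection of trips from a depot that together deliver the demands of $n$ customers, where one trip carries at most $Q$ units. We study the \emph{splittable} variant, in which several trips may share a customer.

In VRP with Stochastic Demands (VRPSD)~\cite{Ber}, the demands are independent random variables with known distributions. The vehicle sees a demand when it first reaches the customer, so a solution is a \emph{policy}. A \emph{fixed-order} policy chooses an order in advance and finishes each customer before moving to the next. A general policy may react to what it has seen and may leave part of a demand for later. We ask whether a polynomial-time algorithm can use this freedom to beat the best ratio possible for fixed orders.

\subsection{Related Works}
Let $\alpha\le 3/2$ be the approximation ratio of metric TSP~\cite{Chr}.

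\textbf{VRP.} Tour partitioning has ratio $\alpha+1$~\cite{HR}. Blauth, Traub, and Vygen~\cite{BTV} lowered this by a small constant. Zhao and Xiao~\cite{ZX26} reached $2$ by partitioning a tour obtained from matroid parity. For unsplittable demands, Wang~\cite{Wang} obtained $5/2$. The Euclidean case has an approximation scheme~\cite{FGM}.

\textbf{(Cu-)VRPSD.} Gupta, Nagarajan, and Ravi~\cite{GNR} obtained $\alpha+1$ for splittable VRPSD using a random initial stock. Zhao and Xiao~\cite{ZX25} extended this ratio to the cumulative problem Cu-VRPSD, where the travel cost grows with the load. They also showed that postponing customers improves the ratio for unsplittable demands. In~\cite{ZX26} they obtained ratio $2$ for splittable VRPSD and proved that $2$ is optimal for fixed-order policies.

\subsection{Our Results}
\begin{definition}
A demand $\chi\in[0,Q]$ is \emph{$(K,\varepsilon_0)$-regular} if
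\[
\Pr[\chi\le t\,\E\chi]\le Kt+\varepsilon_0\ \text{ for all }t>0,\qquad\text{or}\qquad \E\chi^2\le\varepsilon_0Q\,\E\chi .
\]
\end{definition}
The first condition holds for every demand that is always at least $\E\chi/K$, and with $K=1$ for a uniform demand on an interval of positive integers. Such demands may fluctuate by a constant fraction of $Q$. The second condition holds for every distribution on $[0,\varepsilon_0Q]$. Once $Q$ exceeds a constant, every binomial demand satisfies one of the two with $K=2$.

\begin{theorem}\label{main}
For every $K\ge1$ there are $\varepsilon_0>0$ and a randomized polynomial-time algorithm with the following guarantee. On every instance of splittable VRPSD with $(K,\varepsilon_0)$-regular demands, its policy has expected cost at most $(2-\varepsilon_0)\,\E[\opt(\chi)]$, where $\opt(q)$ is the optimal cost when the demand vector $q$ is known in advance.
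\end{theorem}

Known demands are regular, so the theorem also covers unit-demand VRP. It does not cover arbitrary distributions: a large demand that is zero with constant probability is excluded. Table~\ref{tab} compares the ratios.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|c|c}
\hline
\textbf{Demands}&\textbf{Policy}&\textbf{Ratio}&\textbf{Reference}\\\hline
arbitrary&fixed order&$\alpha+1$&\cite{GNR}\\
arbitrary&fixed order&$2$ (tight)&\cite{ZX26}\\
regular&adaptive&$\mathbf{2-\varepsilon_0}$&\textbf{Theorem~\ref{main}}\\\hline
\end{tabular}
\caption{Ratios for splittable VRPSD in general metrics.}\label{tab}
\end{table}

\begin{remark}\normalfont
Regularity does not help fixed-order policies. Join the depot to a hub by $2k$ paths of length $1$, each with $k-1$ equally spaced customers of demand $1$. Put $k$ customers of demand $Q=2k^2$ at the hub. Then $k+1$ trips of length $2$ suffice. In a fixed-order policy, each hub customer either has a trip to itself or causes a round trip between two of its deliveries. Deleting these saves at least $2k$ and leaves a tour through the other customers. So the policy costs at least $4k-2$.
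\end{remark}

As in~\cite{BTV}, we study instances on which the known analysis is nearly tight. Matroid parity gives a family of closed walks, each with a marked point. The proof has two parts.

\textbf{Stochastic demands.} We steer the marks towards a sampled demand vector. Two policies then let walks that pass close to each other exchange their remaining work, depending on the current stock. If neither policy gains, every walk carries just enough demand to pay for one refill at its mark. Comparing optimal restocking in the two directions of a walk then shows that the total variance is negligible.

\textbf{Mean demands.} We can now plan with the mean demands. Each walk turns out to consist of two trees of nearly shortest paths. Edges of an optimal solution that run between different trees let us join trees at a profit. If no such profit exists, the upper part of almost every walk fits into one vehicle, which again gives a gain.

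Lemmas marked `*' are proved in Appendix~\ref{app}.

\section{Notations}
\subsection{Problem Definitions}
Let $v_0$ be the depot and $w$ the metric. The \emph{height} of $v$ is $h(v)=w(v_0,v)$. The distribution of each demand $\chi_v$ is given as a probability vector on $\{0,\dots,Q\}$, and goods are divisible. We scale so that $Q=1$, and assume $m_v=\E\chi_v>0$. Every policy must visit all customers, and we require the same in $\opt(q)$. Put $\OPT=\E[\opt(\chi)]$, which is a lower bound for every policy. Let
\[
H(q)=\sum_vq_vh(v),\qquad H=H(m).
\]
All closed walks pass through the depot. A \emph{route} is a closed walk that delivers at most one unit. We write $R_C$ for the largest height on a closed walk $C$, and $\rho(\C)=\sum_{C\in\C}R_C$. A \emph{refill} at $v$ is a round trip to the depot, of cost $2h(v)$.

A walk is a sequence of \emph{stops}. Each of its customers is served at one stop, which we flank by two non-serving stops at the same vertex. We lay the mean demands out as consecutive intervals on the real line. A \emph{moment} is a stop together with a position in its interval. It divides the actual demand of that stop in the same proportion. A \emph{stretch} is the part of the walk between two moments.

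\begin{lemma}[\cite{HR,GNR}]\label{itp}
Serve demands $q$ along a walk from a compartment of capacity $\kappa$, starting with a uniformly random stock and refilling whenever it runs out. Then the stock is uniform at every moment, whatever $q$ is, and the refills cost $2H(q)/\kappa$ in expectation.
\end{lemma}

We will use small separate compartments, in the spirit of the backup goods of~\cite{FMRS,ZX25}.

\subsection{The Lower Bounds}
An \emph{arch} $A$ is a tree on copies of points, with two distinguished copies of the depot. The path between them is the \emph{spine}, and one vertex $t$ of the spine is the \emph{mark}. Put
\[
R_A=h(t),\qquad W_A=2w(A)-2R_A .
\]
A \emph{traversal} walks from one depot copy to the other, using spine edges once and all other edges twice. Its length is at most $W_A$. We fix a traversal of each arch and a non-serving stop at the mark, also called $t$.

A \emph{system} is a family of arches with every customer assigned to one vertex. Its \emph{value} is $W=\sum_AW_A$. The contribution of the customers of $A$ to $H$ is $H_A$. The next lemma is the construction of Zhao and Xiao~\cite{ZX26} with rewards added.

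\begin{lemma}[*]\label{parity}
Let $Z$ be a list of possible marks with rewards $p(z)$, where marks at the depot have reward $0$. In polynomial time we can find a system with distinct marks $t_A\in Z$ such that
\[
\sum_A\bigl(W_A-p(t_A)\bigr)\le\sum_{C\in\C}\bigl(2w(C)-2h(z_C)-p(z_C)\bigr)
\]
for every family $\C$ of closed walks visiting all customers and every choice of distinct $z_C\in Z$ with $z_C$ on $C$.
\end{lemma}

Let $W^*$ be the value obtained when $Z$ has $4n$ copies of every point and all rewards are zero. Every family $\C$ of at most $4n$ closed walks visiting all customers satisfies
\begin{equation}\label{lb}
W^*\le 2w(\C)-2\rho(\C).
\end{equation}
Let $\T^*(q)$ be an optimal solution for $q$. After merging light routes, it has at most $2n+1$ routes. Since $\rho(\T^*(q))\ge H(q)$, we get $W^*+2H\le2\OPT$. With Lemma~\ref{itp}, this is the ratio $2$ of~\cite{ZX26}.

\section{The Algorithm}
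Algorithm~\ref{alg} returns the best of polynomially many \emph{candidate} policies. Each candidate is described in the proof that uses it. Its construction takes polynomial time and uses only a system, the input, random coins, and a constant number of parameters.

\begin{algorithm}[ht]
\caption{An algorithm for splittable VRPSD}\label{alg}
\small
\begin{algorithmic}[1]
\State Take as candidates Lemma~\ref{itp} applied to a Christofides tour and to the system of value $W^*$.
\State Sample a demand vector $q$. For each customer $v$ and each $j\le n$, independently with probability $q_v$, create a \emph{ticket} $z$ at $v$ of \emph{rank} $\pi(z)=j$.
\For{$\mu,1/\lambda\in\{1,\dots,n\}$}
\State Apply Lemma~\ref{parity} to $4n$ depot copies and the tickets, with rewards $\lambda h(z)(\mu-\pi(z))$.
\State Build the candidates below from this system, trying all parameters $i/j$ with $i,j\le n$.
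\EndFor
\State Estimate the cost of each candidate by simulation and return the best.
\end{algorithmic}
\end{algorithm}

A run of any candidate costs at most $n^{O(1)}\OPT$, so polynomially many simulations make the selection error at most $\OPT/n$ in expectation.

\subsection{The analysis}
Small instances can be padded with customers at the depot. So if Theorem~\ref{main} fails, there is a sequence of instances with $n\to\infty$, with $(K,o(1))$-regular demands and $\OPT=1$, on which the algorithm has expected cost at least $2-o(1)$. We fix such a sequence and derive a contradiction. The first two candidates give
\begin{equation}\label{tight}
H\ge\tfrac14-o(1),\qquad W^*+2H=2-o(1).
\end{equation}

The \emph{weight} of a family of arches or closed walks is the sum of their values $R$. \emph{Almost all} means all but weight $o(1)$. Nonnegative errors that sum to $o(1)$ are $o(R_A)$ for almost all arches. The symbol $O(\cdot)$ hides absolute constants, and $\varepsilon$ is a small constant with $1/\varepsilon$ an integer. A statement proved for every fixed value of a parameter also holds when that parameter tends to its limit slowly enough. We drop the subscript $A$ when the arch is clear.

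Regularity is used only through the following fact.

\begin{lemma}[*]\label{reg}
For all $\gamma,\varepsilon>0$ there is $\eta>0$ such that, for large $n$, every stretch of mean demand at least $\gamma$ has actual demand above $\eta$ with probability at least $1-\varepsilon$.
\end{lemma}

Cut every traversal into \emph{windows} of mean demand $\gamma$; the last one may have less. A window is \emph{close to} $A$ if its length is at most $\varepsilon R_A/4$ and it comes within $\varepsilon R_A/4$ of the mark of $A$. A close window avoids the depot, so its mean demand is exactly $\gamma$. The rank $\pi_A$ of an arch is that of its mark. Arches marked at the depot have weight zero and need no rank.

\begin{lemma}[*]\label{typical}
For every $p>0$ there are sets of demand vectors, of probability at least $1-p$, such that every sequence $q$ chosen from them satisfies the following.
\begin{itemize}
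\item[(T1)] $2w(\T^*(q))-2\rho(\T^*(q))\le W^*+o(1)$ and $\rho(\T^*(q))\le H(q)+o(1)$.
\item[(T2)] If the algorithm samples $q$, two things hold with probability at least $3/4$ over the tickets. First, every candidate costs at least $2-o(1)$. Second, for all fixed $\mu,\varepsilon$ there is a fixed $\gamma\le\varepsilon$ such that, in every computed system of value at most $3$, the arches of rank at most $\mu$ can be assigned distinct close windows, except for weight $\varepsilon$.
\end{itemize}
\end{lemma}

We call such a sequence $q$ \emph{typical}. By (T1), almost all routes $C\in\T^*(q)$ deliver $1-o(1)$ units at heights $(1-o(1))R_C$. We call this their \emph{top demand}. A computed system is \emph{tight} if its tickets satisfy (T2) and $W\le W^*+o(1)$.

\subsection{Optimal restocking}
Fix a traversal. Let $G_x(s)$ be the least expected total height of the refills needed to finish it from moment $x$ with stock $s$, when each demand is revealed at its stop. This nonincreasing function is computed by the classical dynamic program~\cite{YG}. Put $g(x)=G_x(1)$. Let $H^-(x)$ and $H^+(x)$ be the parts of $H_A$ before and after $x$. A bar denotes the reversed traversal.

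Let stop $i$ have height $h_i$ and demand $\chi_i$ of mean $m_i$, and let $G_i$ refer to its first moment. Define
\[
\widetilde G_i(s)=\begin{cases}G_{i+1}(s),&0\le s\le1,\\ h_i+G_{i+1}(s+1),&-1\le s<0,\end{cases}
\qquad
\sigma_i(s)=\E\,\widetilde G_i(s-\chi_i)-G_i(s)\ge0 .
\]
At a serving stop $\widetilde G_i$ is nonincreasing, because the next stop is at the same vertex. Put $\sigma=\sum_i\sigma_i$. Integrating over $[0,1]$ and summing gives
\[
e_A:=\int_0^1\sigma=H_A-g(\text{first moment}).
\]
Optimal restocking on all arches is a candidate of cost at most $W+2H-2\sum_Ae_A$. So in a tight system
\begin{equation}\label{slack}
\sum_Ae_A=o(1).
\end{equation}
This remains true if $e_A$ is the larger of the values for the two directions, as we assume from now on.

\begin{lemma}[*]\label{rest}
Let $x\le x'$ be moments.
\begin{itemize}
\item[(a)] $H^+(x)-e_A\le\int_0^1G_x\le H^+(x)$, \ $g(x')\le g(x)$, \ and $G_x(0)\le h(x)+g(x)$.
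\item[(b)] $G_{x'}(s)\le G_x(s)+\sigma(s)$. Hence $G_{x'}(\eta)\le h(x)+H^+(x)+e_A/\eta$.
\item[(c)] Suppose the stretch $[x,x']$ has all heights at least $h$, and demand above $\eta$ with probability at least $1-\varepsilon$. Then
\[
G_x(\eta)\ge(1-\varepsilon)h+g(x'),\qquad G_{x'}(1-\eta)\le g(x)+h(x')-(1-\varepsilon)h .
\]
\end{itemize}
\end{lemma}

\section{Two Policies for Stochastic Demands}
\subsection{The First Policy}
The first policy uses a lightly loaded arch as the way to the depot and back for a refill on another arch.

\begin{lemma}\label{count}
Fix $\mu$ and $\varepsilon$. In a tight system, except for weight $O(\varepsilon)+o(1)$, every arch with $\pi_A\le\mu$ and $H_A\le(1+\varepsilon)R_A$ satisfies
\begin{equation}\label{cnt}
h(x)+\max\{H^-(x),H^+(x)\}\ge(1-20\varepsilon)R_A\quad\text{for all moments }x .
\end{equation}
In particular, $\sum_{\pi_A\le\mu}R_A\le H+o(1)$.
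\end{lemma}
\begin{proof}
Assign close windows by (T2). Suppose the window of $A$ lies in $A$. Then (\ref{cnt}) is clear inside the window. Before and after it, (\ref{cnt}) follows for almost all such arches from Lemma~\ref{rest}(b,c) and (\ref{slack}), applied in the appropriate direction.

Call $A$ a \emph{donor} if it violates (\ref{cnt}) and its window lies in another arch. The algorithm finds a heaviest set of donors with distinct windows by bipartite matching. By symmetry, let $x\le t$ and $M:=h(x)+H^+(x)<(1-20\varepsilon)R$.

Fix a small $\eta$. Divide the stretch of mean demand $\eta^2$ after $t$ into $1/\varepsilon$ equal parts. On one part $g$ drops by at most $\varepsilon M$. Let $x^+$ be the lowest moment of that part. Lemmas~\ref{reg} and~\ref{rest}(b,c) give, for almost all donors,
\[
h(x^+)+g(x^+)\le(1+3\varepsilon)M+o(R).
\]
If the traversal ends within this stretch, take its last moment as $x^+$. The same argument in reverse, starting from the depot, gives $x^-\le t$ within mean demand $\eta^2$ of $t$ with $h(x^-)+\bar g(x^-)\le(1+3\varepsilon)H_A+o(R)$.

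The policy colors each arch red or blue at random. It serves the blue arches by Lemma~\ref{itp} with capacity $1-2\eta$ and keeps two reserves of size $\eta$. Suppose a refill is due at a customer $v$ of a blue arch, for the first time in the window of a red donor $A$.
\begin{itemize}
\item The vehicle goes from $v$ to $t$, serves $[t,x^+]$ from one reserve, and goes to the depot.
\item It then goes to $x^-$, serves $[x^-,t]$ from the other reserve, and returns to $v$.
\item Later it serves the two remaining parts of $A$ by optimal restocking, starting at $x^+$ and at $x^-$ with a full stock and moving away from $t$.
\end{itemize}
Unused red arches are served by Lemma~\ref{itp}. So are the two short stretches, whose refills cost at most $\eta W_A$ each.

Compared with $W_A+2H_A$, and apart from these refills, a used donor costs at most
\[
2\bigl(h(x^+)+g(x^+)+h(x^-)+\bar g(x^-)-H_A\bigr)\le2(1-12\varepsilon)R
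\]
extra. It saves $2h(v)-2w(t,v)\ge2(1-\varepsilon)R$.

A window with demand $L$ contains a refill with probability at least $\E\min\{1,L\}\ge\E L-\E L^2/4\ge\gamma/2$. This event is independent of the donor's demands. If the donors have weight $D$, the policy therefore costs at most $2+O(\eta)-\gamma\varepsilon D+o(1)$. Since $\eta$ is arbitrary, $D=o(1)$.

For the last claim, apply (\ref{cnt}) to the first moment and let $\varepsilon\to0$.
\end{proof}

\subsubsection{The application}
\begin{lemma}\label{marks}
Let $q$ be typical and $\phi>0$ fixed. Let $\C$ be a family of at most $4n$ closed walks that visit all customers and deliver $q$, with $2w(\C)-2\rho(\C)\le W^*+o(1)$. Suppose almost all $C\in\C$ deliver at least $\phi$ units at heights $(1-o(1))R_C$. Then there is a constant $K_\phi$ such that, for every fixed $\mu$, some tight system satisfies
\begin{equation}\label{rank}
\tfrac12\sum_AR_A\pi_A\le K_\phi+\mu\bigl(H-\rho(\C)\bigr)+o(1).
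\end{equation}
In particular, $\rho(\C)\le H+o(1)$.
\end{lemma}
\begin{proof}
Attach each ticket to a uniformly random point of its customer's demand. A given $\phi$ units receive no ticket of rank at most $j$ with probability at most $e^{-\phi j}$. Also $\rho(\C)\le1+o(1)$, since $2\rho(\C)\le w(\C)$. So we can fix tickets satisfying (T2) for which almost all $C$ own a ticket $z_C$ of height $(1-o(1))R_C$, with $\sum_CR_C\pi(z_C)\le K_\phi$. Mark the other walks at the depot. Lemma~\ref{parity} gives
\[
W-\lambda\sum_AR_A(\mu-\pi_A)\le W^*+\xi-\lambda\bigl(\mu\rho(\C)-K_\phi-o(1)\bigr),
\]
where $\xi=o(1)$ does not depend on $\lambda$. By (T2) and Lemma~\ref{itp}, we may also assume $W\ge W^*-\xi$.

Let $\lambda\to0$ with $\xi/\lambda\to0$. Since $\sum_AR_A\le W/2$, the system is tight, and
\[
\sum_AR_A(\mu-\pi_A)\ge\mu\rho(\C)-K_\phi-o(1).
\]
The left side is at most $\mu\sum_{\pi_A\le2\mu}R_A-\frac12\sum_AR_A\pi_A$. Lemma~\ref{count} now gives (\ref{rank}). Letting $\mu\to\infty$ gives the last claim.
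\end{proof}

Applied to $\T^*(q)$, the lemma shows that $H(\chi)\le H+o(1)$ with probability $1-o(1)$. The variable $H(\chi)$ has mean $H$ and variance at most $1$, so $H(\chi)-H\to0$ in probability. We may therefore add $\rho(\T^*(q))=H+o(1)$ to the definition of typical.

Now let $\mu\to\infty$ slowly in (\ref{rank}). This gives a tight system with $\sum_AR_A\pi_A=O(1)$ and, by the last display of the proof, $\sum_AR_A\ge H-o(1)$. \emph{We fix this system from now on.} Ranks above $1/\varepsilon$ have weight $O(\varepsilon)$, so Lemma~\ref{count} gives $H_A\ge(1-o(1))R_A$ for almost all arches. Since $\sum_AH_A=H$,
\begin{equation}\label{balance}
\sum_A|H_A-R_A|=o(1).
\end{equation}
By (\ref{cnt}), a moment of height at most $\varepsilon R_A$ has $\min\{H^-,H^+\}=O(\varepsilon)R_A$. Hence
\begin{equation}\label{low}
\text{customers of height at most $\varepsilon R_A$ in their arch $A$ contribute $O(\varepsilon)+o(1)$ to $H$.}
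\end{equation}

\subsection{The Second Policy}
The second policy swaps the remainders of two traversals when the observed stock makes this profitable.

\begin{lemma}\label{summit}
For every $\varepsilon$ there is $\gamma'>0$ such that, except for weight $O(\varepsilon)+o(1)$, every arch satisfies one of the following.
\begin{itemize}
\item[(a)] All moments within mean demand $\gamma'$ of the mark have height at least $(1-O(\varepsilon))R$.
\item[(b)] One of its own windows is close to it and has mean demand at least $\gamma'$.
\end{itemize}
\end{lemma}
\begin{proof}
Assign windows by (T2) with $\mu=1/\varepsilon$. Let the window $[z,z']$ of $A$ lie in another arch $A'$, whose functions we write with primes. Apply Lemma~\ref{rest}(c) to the two halves of the window. For a fixed $\eta$ from Lemma~\ref{reg}, this gives
\[
G'_z(2\eta)-G'_{z'}(1-2\eta)\ge(1-4\varepsilon)R .
\]
Call $A$ \emph{bad} if $G_t(\eta)-G_t(1-\eta)\le(1-10\varepsilon)R$.

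Serve $A$ up to $t$, and $A'$ up to $z$ or $z'$, by Lemma~\ref{itp} with independent stocks, and restock optimally afterwards. By Lemma~\ref{rest}(a), this costs no more than Lemma~\ref{itp} alone. Consider two modifications.
\begin{itemize}
\item Start with $A'$. If the stock at $z$ lies in $[\eta,2\eta]$, go to $t$ and finish $A$ instead. In that case the beginning of $A$ is later continued by the remainder of $A'$.
\item Start with $A$. If the stock at $t$ lies in $[1-2\eta,1-\eta]$, swap the remainders in the same way at $t$ and $z'$.
\end{itemize}
A swap has probability $\eta$ and adds at most $\varepsilon R$ of travel. It lowers the expected total height of the refills by at least, respectively,
\[
G'_z(2\eta)-G_t(\eta)+\int_0^1(G_t-G'_z)
\quad\text{and}\quad
G_t(1-\eta)-G'_{z'}(1-2\eta)+\int_0^1(G'_{z'}-G_t).
\]
We have $\int_0^1(G'_z-G'_{z'})\le2\gamma R+e_{A'}$. So for a bad arch the two quantities sum to at least $4\varepsilon R-e_{A'}$, and one modification gains at least $\eta(3\varepsilon R-e_{A'})$. The candidate applies these swaps along a maximum-weight matching of the arches.

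Suppose the bad arches have weight $\Omega(1)$. Their windows are disjoint, and each contributes at least $\gamma R_A/2$ to $H$. By (\ref{balance}) and (\ref{low}), for a small constant $\varepsilon'$, bad arches of weight $\Omega(1)$ have $H_{A'}\le2R_{A'}$ and $R_A\ge\varepsilon'R_{A'}$. An arch contains at most $4/(\gamma\varepsilon')$ of their windows. So some matching gains $\Omega(1)$, contradicting (T2).

Finally, let $A$ not be bad, and let $W_A\le R/\varepsilon$, which excludes weight $O(\varepsilon)$. Let $x$ follow $t$ within mean demand $\gamma'\le\varepsilon^2\eta$. Serving $[t,x]$ by Lemma~\ref{itp} with capacity $\eta$ and refilling at $x$ shows
\[
G_t(\eta)\le\varepsilon R+h(x)+g(x)\le\varepsilon R+h(x)+G_t(1-\eta).
\]
Thus $h(x)\ge(1-11\varepsilon)R$. The reversed traversals give the other half of (a).
\end{proof}

\subsubsection{The application}
\begin{lemma}\label{var}
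$\sum_vh(v)\Var\chi_v=o(1)$.
\end{lemma}
\begin{proof}
Fix $\delta$ and put $\varepsilon=\delta^2$. Consider an arch with $|H_A-R|\le\varepsilon R$ that has a \emph{summit}: a stretch of mean demand $\gamma'$ at heights at least $(1-O(\varepsilon))R$. Take $\eta$ from Lemma~\ref{reg} for $\gamma'/6$, and assume $e_A\le\varepsilon\eta R$. Since $\Var\chi_v\le m_v$, the other arches contribute $O(\varepsilon)+o(1)$, by (\ref{slack}), (\ref{balance}) and Lemma~\ref{summit}.

Let $a$ and $b$ be the nearest stops before and after the summit of height at most $\delta R$. By Lemma~\ref{rest}(b,c), $H^-(a)$ and $H^+(b)$ are $O(\delta R)$. So it suffices to consider the stops between $a$ and $b$. All sums below run over these stops, and $\sum m_i\le2/\delta$.

\textbf{Step 1: an identity.} Put $N_i=\int_0^1(s-\frac12)G_i(s)\,ds$ and $B_i=\E\int_0^{\chi_i}\widetilde G_i(-u)\,du$. Multiply the definition of $\sigma_i$ by $s-\frac12$ and integrate:
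\[
N_i-N_{i+1}=m_i\int_0^1G_{i+1}-B_i+\frac{h_i}2\bigl(\E\chi_i^2+m_i\bigr)-\int_0^1\bigl(s-\tfrac12\bigr)\sigma_i(s)\,ds .
\]
Sum this, and add the same sum for the reversed traversal. The boundary terms are $O(\delta R)$, because $G$ varies by at most $\delta R$ at $a$ and $b$. By Lemma~\ref{rest}(a), the two integrals multiplying $m_i$ add up to $H_A-m_ih_i$, up to $2e_A$. Hence
\begin{equation}\label{ident}
\sum h_i\Var\chi_i=\sum\bigl(B_i+\bar B_i-m_i(R+h_i)\bigr)+O(\delta R).
\end{equation}

\textbf{Step 2: a dividing point.} If a stop $j$ begins in the middle third of the summit, call the stops before $j$ \emph{left} and the others \emph{right}. Otherwise one stop $j$ covers the middle third. We call it \emph{central}, and the stops before and after it left and right. Let $j'$ be the first right stop. We claim that
\begin{equation}\label{ends}
G_j(\eta)\ge(1-O(\varepsilon))R,\qquad G_{j'}(1-\eta)=O(\varepsilon)R .
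\end{equation}
The first bound is Lemma~\ref{rest}(c). For the second, note that $j'$ is preceded by a high stretch of mean demand $\gamma'/3$. Its midpoint $x$ has $g(x)=O(\varepsilon)R$ by Lemma~\ref{rest}(b,c). So, starting full at $x$, the optimal policy refills before $j'$ with probability $O(\varepsilon)$. It reaches $j'$ with stock at most $1-\eta$ with probability $1-O(\varepsilon)$. Thus $g(x)\ge(1-O(\varepsilon))G_{j'}(1-\eta)$.

\textbf{Step 3: bounding $B_i$.} Let $\varphi$ be nonincreasing, and let $\kappa(c)$ be its average on $[s_0-c,s_0-c+\eta]$. For $0\le c\le1$,
\begin{equation}\label{avg}
\int_0^c\varphi(s_0-u)\,du\le c\,\kappa(0)+\bigl(\kappa(c)-\kappa(0)\bigr).
\end{equation}
Indeed, for $c\ge\eta$ the left side is at most $c\kappa(c)$. For $c<\eta$ it equals $\eta(\kappa(c)-\kappa(0))+\int_{s_0+\eta-c}^{s_0+\eta}\varphi$, and this last integral is at most $c\kappa(0)$.

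Apply (\ref{avg}) with $\varphi=\widetilde G_i$ and $c=\chi_i$. Let $\kappa_i$ be the average of $G_i$ on $[s_0,s_0+\eta]$. The right side has expectation at most
\[
m_i\kappa_{i+1}+\kappa_i-\kappa_{i+1}+\frac1\eta\int_0^1\sigma_i,
\]
and the differences telescope.

On the left stops take $s_0=0$. Then all $\kappa_i\le(1+O(\varepsilon))R$ by Lemma~\ref{rest}(b), and $\kappa_j\ge(1-O(\varepsilon))R$ by (\ref{ends}). On the right stops take $s_0=1-\eta$. Then all $\kappa_i=O(\varepsilon)R$ by the same two facts, and $B_i-m_ih_i=\E\int_0^{\chi_i}\widetilde G_i(1-u)\,du$ is at most the expectation of the left side of (\ref{avg}). We obtain
\[
\sum_{\rm left}(B_i-m_iR)\le O(\delta R),\qquad\sum_{\rm right}(B_i-m_ih_i)\le O(\delta R).
\]
The same holds for $\bar B_i$ with left and right exchanged.

For a central stop, Lemma~\ref{rest}(b,c) gives $h_j=(1\pm O(\varepsilon))R$. Since $G_{j+1}$ is nonincreasing,
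\[
B_j-m_jh_j\le\frac1\eta\,\E\int_{(\chi_j-\eta)^+}^{\chi_j}G_{j+1}(1-u)\,du
\le\frac1\eta\int_0^\eta(G_j+\sigma_j)-h_j\Pr[\chi_j>\eta]=O(\varepsilon)R,
\]
and likewise for $\bar B_j$. So (\ref{ident}) is $O(\delta R)$. Summing over the arches and letting $\delta\to0$ proves the lemma.
\end{proof}

\begin{lemma}\label{sim}
There are deterministic demands $d=(1+o(1))m$ such that any routes of total length $L$ that deliver part of $d$ yield a policy of expected cost $(1+o(1))L+o(1)$ that delivers the same fractions of $\chi$.
\end{lemma}
\begin{proof}
Call $v$ \emph{erratic} if $\Var\chi_v>\nu m_v$. If $\nu\to0$ slowly, erratic customers contribute $o(1)$ to $H$ by Lemma~\ref{var}. Put $d=m/(1-2\eta)$. On every route, serve the erratic customers from a reserve of size $\eta$ by Lemma~\ref{itp}. This costs $o(1)/\eta$ in total.

The other demand on a route has mean at most $1-2\eta$ and variance at most $\nu$. Serve it from a full compartment of size $1-\eta$. By Chebyshev's inequality, it causes at most $\sum_{j\ge1}\nu/(j\eta)^2$ refills in expectation, each no longer than the route. Let $\eta\to0$ slowly.
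\end{proof}

\section{Two Operations for Mean Demands}
From now on positions are measured in $d$. By Lemma~\ref{sim}, every solution that the algorithm builds for $d$ is a candidate and has length at least $2-o(1)$.

\subsection{The Shape of the Arches}
Extend each traversal in both directions by dummy demand at the depot, and let $f(x)$ be the height at position $x\in\mathbb R$. Now $g$, $H_A$ and $e_A$ refer to $d$, and $g$ depends only on the position. Put $f^\circ(x)=g(x-1)-g(x)\ge0$. A full vehicle at $x-1$ can reach any moment at position $x$ and refill there. Hence
\begin{equation}\label{box}
\text{every moment at position $x$ has height at least }f^\circ(x),\qquad\int(f-f^\circ)=e_A .
\end{equation}
As before, $\sum_Ae_A=o(1)$, even if $e_A$ is maximized over polynomially many computed traversals of $A$.

We will set aside some demand as \emph{ghost} demand and call the rest \emph{real}.

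\begin{lemma}[*]\label{ghost}
Let a closed walk carry real demand at most $1$ and ghost demand $d'$. It can be split into routes at extra cost $16H(d')$, plus four times its largest ghost height if the real demand exceeds $7/8$.
\end{lemma}

The \emph{sides} $T^-$ and $T^+$ of an arch are the subtrees traversed before and after the mark. Each is rooted at its depot copy, and the \emph{depth} of a vertex is its tree distance from that root.

\begin{definition}
Put the mark at position $0$. The arch is \emph{$\delta$-normal} if the following hold.
\begin{itemize}
\item[(N1)] Every vertex $v$ has depth at most $h(v)+\delta R$.
\item[(N2)] Each side has at most one unit of demand above height $\delta R$, and $\int_{|x|>1}f\le\delta^2R$.
\item[(N3)] There is a nondecreasing $y$ on $[-1,0]$, with $y(-1)=0$ and $y(0)=R$, such that moments at $x$ and $x+1$ have heights at least $y(x)-\delta R$ and $R-y(x)-\delta R$, respectively. Outside a set of $x$ of measure $\delta$, these heights are also at most $y(x)+\delta R$ and $R-y(x)+\delta R$. We then call $x$ and $x+1$ \emph{good}.
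\end{itemize}
\end{definition}

\begin{lemma}\label{normal}
The arches can be modified so that almost all are $\delta$-normal for some $\delta=o(1)$, the values $R_A$ change by $o(R_A)$, and $\sum_A2w(A)\le2+o(1)$.
\end{lemma}
\begin{proof}
By (\ref{balance}), $\sum_A2w(A)=W+2H+o(1)\le2+o(1)$. Fix $\varepsilon$ and apply Lemma~\ref{summit}.

In case (a), let $z$ be the mark. In case (b), the window spans a subtree; let $u$ be its vertex nearest to the spine. If $u$ is off the spine, let $u_0$ be the spine vertex from which it hangs, and by symmetry let $u_0$ not precede $t$. Choose a traversal that, after $t$, goes from $u_0$ straight to $u$ and serves nothing on the way. In case (b), let $z$ be the moment at which half of the window's demand has been served.

Put $z$ at position $0$, and let $y(x)=g(-\infty)-g(x)$. By (\ref{box}), for almost all these arches $f^\circ\ge(1-O(\varepsilon))R$ at some position below $-\gamma'/4$ and at some position above $\gamma'/4$. Since $g(-\infty)=(1+o(1))R$, we get
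\[
y(\gamma'/4-1)=O(\varepsilon)R,\qquad y(-\gamma'/4)\ge(1-O(\varepsilon))R .
\]
So $f^\circ(x)=O(\varepsilon)R$ for $|x|\ge1-\gamma'/4$, and $\int_{|x|>1}f^\circ=O(\varepsilon)R$. On $[-1,0]$, up to $O(\varepsilon)R$, we have $f^\circ(x)=y(x)$ and $f^\circ(x+1)=R-y(x)$. By (\ref{box}), each half of the traversal has at most one unit of demand above some height $O(\varepsilon)R$. With $y$ truncated at $R$ and adjusted at its endpoints, (N2) and (N3) hold for $\delta=O(\sqrt\varepsilon)$. Treating the lower demand as ghost demand costs $O(\varepsilon)R$ by Lemma~\ref{ghost}.

We next show that $z$ is near the spine. Let $\ell$ be the tree distance from $u_0$ to $u$. Serve the second half as one closed walk, adding an edge from the depot to $z$. In the first half, omit the path from $u_0$ to $u$, serve the stretch from $u$ to $z$ by a detour from $t$, and go home from $u_0$. The spine has length at least $R+h(u_0)$, so the total cost is at most $2w(A)-\ell+O(\varepsilon)R$. Hence $\sum\ell=O(\varepsilon)+o(1)$.

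Replace the arch by disjoint copies of the subtrees spanned by the two halves, glued at the new mark $z$. This duplicates only the path from $z$ to the spine, of length at most $\ell+\varepsilon R$. Each new side can be served by doubling it. Replacing one copy of the root path to $v$ by a direct edge saves $\operatorname{depth}(v)-h(v)$. So the largest such differences sum to $O(\varepsilon)+o(1)$, and (N1) holds with $\delta=\sqrt\varepsilon$ except for weight $O(\sqrt\varepsilon)$. Let $\varepsilon\to0$ slowly.
\end{proof}

The ghost demand is now all demand of non-normal arches, and the demand of height at most $\delta R$ in normal arches. It contributes $o(1)$ to $H$. A \emph{draft} is a family of closed walks serving all demand, each with real demand at most $1$, in which every walk with real demand above $7/8$ serves only one arch. By Lemma~\ref{ghost}, every draft the algorithm builds has length at least $2-o(1)$. Doubling all sides is a draft of length at most $2+o(1)$, and we measure savings against it.

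Extend $y$ by $0$ to the left and by $R$ to the right. We may enlarge $\delta$ to any $o(1)$, and then round $y$ to $0$ or $R$ where it is that close. The algorithm tries all such choices. If $y(a)=0$, the real demand before position $a$ is at most $2\delta$. A normal arch is \emph{flat} if $y(a)=0$ and $y(a+\delta)=R$ for some $a$.

\subsection{The Operations}
An \emph{opening} of $A$ at a vertex $u$ is a draft for $A$ in which one walk is a doubled tree containing $u$ and the depot. Its \emph{load} is the real demand on that tree. It has \emph{loss} $L$ if its length is at most $2w(A)+L+O(\delta R)$. We call $u$ a \emph{source} if the next lemma gives it an opening of load at most $1/4$ and loss $0$.

\begin{lemma}\label{open}
\begin{itemize}
\item[(a)] Every vertex $u$ has an opening of load at most $5/8$ and loss $h(u)$.
\item[(b)] Let $y(a)=0$ and let $x\le\min\{0,a+1/5\}$ be good. Then every $u\in T^-$ with $h(u)\le y(x)+O(\delta R)$ is a source.
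\item[(c)] Every vertex of a flat or non-normal arch is a source.
\end{itemize}
\end{lemma}
\begin{proof}
For a non-normal arch, double both sides. For a normal arch and a good $x\in[-1,0]$, cut the traversal at $x$ and $x+1$, and join the loose ends to the depot. The cuts cost $2R+O(\delta R)$, and the traversal has length at most $2w(A)-2R$. By (N1), the first piece may be replaced by its doubled subtree at cost $O(\delta R)$, and so may the last.

If $u\in T^-$ is not in the first subtree, its nearest vertex in that subtree is visited between positions $x$ and $0$. That vertex has height at least $y(x)-\delta R$. By (N1), extending the subtree to $u$ gives an opening of loss $2(h(u)-y(x))^+$. This proves (b).

For (a), let $u\in T^-$ and take $x$ within $2\delta$ of $-1/2$. If $u$ is not in the first subtree, there is a second opening. Double three trees: the first subtree, $T^+$, and the subtree spanned by the root and the stretch $[x,0]$. The last one serves $[x,0]$ and contains $u$. Only the root path to position $x$ is used twice, so the loss is $2y(x)$. The smaller of the two losses is at most $h(u)$.

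For (c), all moments between the mark and any position in $[a+\delta,a+1]$ have height at least $R-\delta R$. By (N1), the good positions of this interval are within tree distance $O(\delta R)$ of the mark. By symmetry, let $u$ be visited by position $a+0.6$. Cut once, at a good position in $[a+0.02,a+0.03]$, and double the subtree of the first piece. The second piece has real demand below $1$. If $u$ lies on it, move a stretch of demand at most $0.1$ that contains $u$ and has good endpoints into the doubled tree. This costs $O(\delta R)$.
\end{proof}

An \emph{arrow} $uu'$ leads from a source $u$ to a vertex $u'$ of a side of another arch. Put
\[
\val(uu')=h(u)-w(u,u'),\qquad\sav(uu')=\val(uu')+h(u')\in[0,2h(u)].
\]
The second quantity is the classical saving of Clarke and Wright~\cite{CW}. In a \emph{family} of arrows, at most one arrow leaves each arch.

Color the arches red or blue at random, and consider a family whose arrows go from red to blue. Within each side, pair up the heads by edge-disjoint paths, pairing one head with the root if their number is odd. Let $J$ be the union of these paths, and put $\Gamma=\sum\val+w(J)$.

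\begin{lemma}\label{arrows}
\begin{itemize}
\item[(a)] Every family of arrows has $\sum\max\{\val,0\}=o(1)$.
\item[(b)] If all normal arches are flat, then $\E[\max\Gamma]=o(1)$, where the maximum is over families from red to blue.
\end{itemize}
\end{lemma}
\begin{proof}
\textbf{Merging.} Open the two arches of an arrow at $u$ and $u'$. Join the two doubled trees by $uu'$, and delete one copy of each root path. The new walk has real demand at most $7/8$. Up to $O(\delta)$ times the weight of the two arches, this saves $\val$ in general and $\sav$ in case (b).

Given a family, keep the best arrow into each side. The resulting graph on the arches has degree at most $3$, so a matching retains a fifth of the savings. The algorithm computes a maximum-weight matching. Hence, summing over sides $T$, every family satisfies
\begin{equation}\label{merge}
\sum_T\max_{u'\in T}\val^+=o(1),\qquad\text{and in case (b)}\quad\sum_T\max_{u'\in T}\sav=o(1).
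\end{equation}

\textbf{Grafting.} Take a family from red to blue and open its sources. Grow the paths of $J$, and the root if it is unpaired, into edge-disjoint subtrees that cover their side. Assign each customer to one subtree. For a path, form one closed walk from its subtree, its arrows and their source trees. The path, the arrows and the root paths to the sources are used once, and all other edges twice. This saves $\Gamma-o(1)$ in total.

If the subtree has real demand at most $3/8$, the walk has at most $7/8$. At most two subtrees of a side are heavier. For these, replace each arrow by two depot edges, at cost $\sav$. The result is a draft, so every family that the algorithm computes satisfies
\begin{equation}\label{graft}
\E\,\Gamma\le4\,\E\sum_T\max_{u'\in T}\sav+o(1).
\end{equation}

For (a), fix $\kappa>0$. From each arch choose the arrow of largest $\val$ among those with $\val\ge\kappa h(u)$. These have $\sav\le2\val/\kappa$, and each goes from red to blue with probability $1/4$. By (\ref{merge}) and (\ref{graft}), their values sum to $o(1)$. In any family, the arrows with $\val<\kappa h(u)$ contribute at most $\kappa\sum_Aw(A)=O(\kappa)$. Let $\kappa\to0$.

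For (b), the algorithm can maximize $\Gamma$. It must choose arrows and tree edges of maximum total weight, with at most one arrow per red arch and even degree at every non-root vertex of a blue side. With zero-weight loops at these vertices, this is a weighted $b$-matching problem~\cite{EJ}. Now apply (\ref{merge}) and (\ref{graft}).
\end{proof}

\subsection{The Applications}
\begin{lemma}\label{flat}
After enlarging $\delta=o(1)$, almost all arches are flat.
\end{lemma}
\begin{proof}
Suppose not. Then, along a subsequence, there is a constant $\phi>0$ such that arches of weight $\Omega(1)$ have $\phi R\le y\le(1-\phi)R$ on an interval of length $\phi$. Fix a grid of spacing $\gamma\le\phi/10$. After reversing some traversals, each has $\phi R\le y\le R/2$ on a grid cell.

Take the leftmost cell $I=[a,a+\gamma]$ for which, along some subsequence, a family $\mathcal A$ of weight $\Omega(1)$ has $cR\le y\le R/2$ on $I$ for a constant $c>0$. Almost all arches of $\mathcal A$ have $y(a-\gamma)=o(R)$, so we may assume $y(a-\gamma)=0$.

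\textbf{Optimal routes leave $T^-$.} Fix $\varepsilon$ small compared with $c$ and with the weight of $\mathcal A$. By Lemma~\ref{summit}, we may assume that every arch in $\mathcal A$ has a fixed amount $\eta$ of demand at heights at least $(1-\varepsilon)R$. By (N2) and (N3), $y(x)$ is then within $2\varepsilon R$ of $0$ or $R$ on a subset of $[-1,0]$ of measure $\eta-o(1)$. So the demand $U_A$ of $T^-$ at heights between $3\varepsilon R$ and $(1-3\varepsilon)R$ is at most $1-\eta+o(1)$. Let $X_A$ be the demand at good positions of $I$. By Lemma~\ref{var}, there is a typical $q$ such that, for almost all $A\in\mathcal A$, the realized amounts satisfy
\[
q(U_A)\le1-\eta/2,\qquad\gamma/2\le q(X_A)\le1 .
\]

Call top demand of a route $C\in\T^*(q)$ \emph{inner} if $C$ delivers at least $\psi$ units before it and after it. All other demand contributes $O(\psi)+o(1)$ to $H(q)$. For a small constant $\psi\le\eta/10$, the inner demand in the sets $X_A$ therefore contributes $\Omega(1)$. Its amounts form a fractional matching between arches and routes. So there is a matching of weight $\Omega(1)$ in which each pair $(A,C)$ shares inner demand at a good $x\in I$.

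For such a pair, $R_C=y(x)+o(R)$. The route has $1-o(1)$ units of top demand, and at most $1-\eta/2$ of it lies in $T^-$. So $C$ also has inner demand outside $T^-$. It therefore has an edge $uu'$ from a customer of $T^-$ to a customer outside $T^-$, with at least $\psi$ units delivered on either side of the edge. Since $h(u)\le R_C$, Lemma~\ref{open}(b) makes $u$ a source, after enlarging $\delta$.

\textbf{These edges have $\sum\val^+=o(1)$.} If $u'$ lies in another arch, this is Lemma~\ref{arrows}(a). If $u'\in T^+$, then $h(u')\le R-y(x)+o(R)$. So the cuts at $x$ and $x+1$ open the first piece at $u$ and the last piece at $u'$, both without loss. The middle piece holds one unit of real demand, so these two pieces hold at most one together. Merging them saves $\sav\ge\val$, and the algorithm can do this in all arches at once.

\textbf{Too many marks.} Replace each edge $uu'$ by two depot edges. This splits $C$ into two walks, each with $\psi-o(1)$ units at heights $(1-o(1))R_C$. The length grows by $\val+h(u')\le\val+R_C$, and $\rho$ grows by $(1-o(1))R_C$. So $2w-2\rho$ grows by at most $o(1)$ in total, while $\rho$ becomes $H+\Omega(1)$. This contradicts Lemma~\ref{marks}.
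\end{proof}

We now treat all arches that are not flat as non-normal. A customer of a flat arch is \emph{high} if its height exceeds $R_A/3$.

\begin{lemma}\label{fits}
For typical $q$, in almost all flat arches the high customers have total demand at most $1$.
\end{lemma}
\begin{proof}
A flat arch has $1-o(1)$ units of demand at heights $(1\pm o(1))R_A$. By Lemma~\ref{var}, we may require of a typical $q$ that the realized amount is $1\pm o(1)$ for almost all arches. This demand accounts for all but $o(1)$ of $H(q)$, and so does the top demand of $\T^*(q)$. Rounding the resulting fractional matching, we match almost all flat arches $A$ with almost all routes $C$, so that $C$ visits a customer $t_C$ of $A$ of height $(1-o(1))R_C$.

If only $C$ visits the high customers of $A$, their demand is at most $1$. Otherwise choose a high customer of $A$ on another route and call this visit a \emph{token}. Suppose the tokens have total height $\Omega(1)$.

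Follow each matched route from $t_C$ in both directions, and each unmatched route from the depot in one direction. Ignore the first token of each unmatched route; these have total height $o(1)$. Every other token $a$ has a predecessor, either a token or $t_C$, in a different arch. Take the first edge after the predecessor that leaves the predecessor's arch. It is an arrow by Lemma~\ref{open}(c). At most three of these arrows leave an arch; keep the one with the highest token $a$. Of those, keep the arrows from red to blue. Their tokens have expected total height $\Omega(1)$.

Delete these arrows $uu'$ from $\T^*(q)$ and join each $u$ to the depot. Join the heads directly, to each other or to the depot, as $J$ pairs them. The length grows by at most $\Gamma$. Each $t_C$ remains on a closed walk of its own. Every arrow cuts off a piece that starts at its head, contains its token, and ends at the depot. These pieces form further closed walks, singly or in pairs. So $\rho$ grows by at least $\frac12\sum h(a)-o(1)$. By (\ref{lb}) and (T1),
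\[
2\Gamma\ge\sum h(a)-o(1).
\]
Taking expectations over the coloring contradicts Lemma~\ref{arrows}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_A$ be the actual demand of the high customers of a flat arch, and let $p_A=\Pr[L_A>1]$. Lemmas~\ref{typical} and~\ref{fits} give $\sum_AR_Ap_A=o(1)$. Consider the flat arches with $2w(A)\le20R_A$. By (\ref{tight}), (\ref{balance}) and Lemma~\ref{flat}, they have weight at least $\frac14-\frac1{10}-o(1)$.

On each side of such an arch, take the spine edge $vv'$ at which the depth first exceeds $R/3+\delta R$. Replace it in the traversal by two depot edges. This costs at most $2h(v)\le2R/3+2\delta R$. We get three closed walks of total length at most $2w(A)-2R/3+4\delta R$. Each outer walk lies within one side, and by (N1) the middle walk has only high customers.

Serve the middle walk with a full vehicle, refilling only when it runs out. Since $\E L_A\le2$ by (N2), the expected number of refills is at most $\E[L_A;L_A>1]\le\sqrt{6p_A}$. Each costs at most $20R_A$, so by the Cauchy--Schwarz inequality they cost $o(1)$ in total. Serve the outer walks, and the doubled sides of all other arches, by Lemmas~\ref{ghost} and~\ref{sim}.

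This candidate costs at most $2-\frac23\cdot\frac3{20}+o(1)$, which contradicts (T2).
\end{proof}

\section{Conclusion}
For regular demands, an efficient adaptive policy beats the ratio of $2$ that limits fixed-order policies. The same policy gives a ratio below $2$ for splittable Cu-VRPSD with regular demands when a full load raises the travel cost by a factor of at most $1+\varepsilon_0/4$.

Two questions remain open. The first is to remove regularity. If a large demand near a mark is often absent, an arch can have $H_A$ well below $R_A$ without any gain from restocking, and our proof of (\ref{balance}) fails. The second is to obtain a substantial numerical improvement, which our limiting argument does not provide.

\appendix
\section{Omitted Proofs}\label{app}
\subsection{Proof of Lemma~\ref{parity}}
Let $U$ consist of the customers and two copies $z',z''$ of each $z\in Z$. Over the field with two elements, take independent vectors $a_u,b_u$ for $u\in U$, and form the following pairs:
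\begin{itemize}
\item $\{a_u+a_v,\,b_u+b_v\}$ of weight $2w(u,v)$, for distinct $u,v\in U$;
\item $\{a_u,a_v\}$ of weight $2h(u)+2h(v)$, for distinct $u,v\in U$;
\item $\{b_{z'},b_{z''}\}$ of weight $-2h(z)-p(z)$, for $z\in Z$.
\end{itemize}
A minimum-weight set of pairs whose vectors form a basis can be found in polynomial time~\cite{IK}. Such a set is exactly a forest on $U$ in which every component has one selected $a_u$ and one selected $b_u$. Join each component to a depot copy at its $a$-vertex, and glue the components in pairs at the selected marks. This gives a system, and the weight of the basis is $\sum_A(W_A-p(t_A))$.

Conversely, shortcut the walks of $\C$ so that each customer appears once, and split $C$ into two paths from the depot to $z_C'$ and $z_C''$. Attach unused copies to their customer at no cost, and let unused depot marks form arches of length zero. This is a basis of at most the stated weight. \qed

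\subsection{Proof of Lemma~\ref{reg}}
The customers satisfying one of the two conditions contribute mean demand $M\ge\gamma/2$ to the stretch. Under the first condition, the customers with $\chi_v\le tm_v$ contribute at most $(Kt+o(1))M$ of this in expectation. So the actual demand exceeds $tM/2$ with probability at least $1-2Kt-o(1)$. Under the second condition, the variance is $o(M)$, and Chebyshev's inequality applies. \qed

\subsection{Proof of Lemma~\ref{typical}}
For every $q$ we have $W^*\le2\opt(q)-2\rho(\T^*(q))\le2\opt(q)-2H(q)$. By (\ref{tight}), the last term has mean $W^*+o(1)$. So (T1) holds with probability $1-o(1)$. The best candidate always costs at most $2$, and on average at least $2-o(1)$. So the first part of (T2) holds with probability $1-o(1)$ over $q$ and the tickets.

For $\beta=4^{-i}$, cut an optimal TSP tour, of length at most $1$, into \emph{bundles} of mean demand $\beta$. Place each ticket uniformly in its customer's interval. Among the tickets of rank at most $\mu$, let $N_z$ be the number in the bundle of $z$, and let $\ell_z$ be the length of that bundle. Put
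\[
X_{\mu,\beta}=\sum_{\pi(z)\le\mu}\bigl(\ell_z+\beta h(z)N_z\bigr).
\]
A bundle has at most $\mu\beta$ such tickets in expectation, and $N_z$ has conditional mean at most $2\mu$. So $\E X_{\mu,\beta}\le2\mu^2\beta$. By Markov's inequality and a union bound, $X_{\mu,\beta}\le K'\mu^4\sqrt\beta$ holds for all $\mu$ and $i$ with probability $1-O(1/K')$.

Assume this, and use windows with $\gamma=\beta^2$. Each mark $z$ of rank at most $\mu$ with $\ell_z\le\varepsilon h(z)/4$ has a bundle of full demand $\beta$. It picks a uniformly random point of that demand, and takes the window containing it. Given a picked window, another mark picks the same one with probability at most $\beta$ times its bundle's count; to control this, first discard the marks with $N_z>\beta^{-1/4}$. Since $\E\sum_zh(z)N_z\le\mu^2$, the same union bound lets us assume that they have weight at most $K'\mu^4\beta^{1/8}$.

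Now each window is picked at most $\beta^{-1/4}\gamma/\beta=\beta^{3/4}$ times in expectation. So a mark collides with another with probability at most $\beta^{3/4}$, and the picked windows have expected total length at most $3\beta^{3/4}$. Discard the marks that collide, and those whose bundle or window is longer than $\varepsilon h(z)/4$. The remaining windows are distinct and close. The expected discarded weight tends to $0$ with $\beta$, uniformly in $n$. Taking $K'$ large and applying Markov's inequality over $q$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{rest}}
(a) Lemma~\ref{itp} from $x$ on gives $\int G_x\le H^+(x)$. Using Lemma~\ref{itp} up to $x$ and optimal restocking afterwards gives $H_A-e_A\le H^-(x)+\int G_x$. Any policy from $x$ reaches $x'$ with stock at most $1$, so $g(x')\le g(x)$. Refilling at $x$ gives the last bound.

(b) Advancing within a serving stop, or to the stop that follows it, only removes demand at the same vertex, so it does not increase $G(s)$. For every stop, $G_i+\sigma_i=\E\widetilde G_i(\cdot-\chi_i)$. By monotonicity, this is at least $G_{i+1}$, and at least $G_{x'}$ for every moment $x'$ of the stop. Chaining gives the first bound. Averaging it over $[0,\eta]$ and using (a) gives the second.

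(c) With stock $\eta$, a refill inside the stretch is needed with probability at least $1-\varepsilon$, and the rest costs at least $g(x')$. For the second bound, start full at $x$. At $x'$ the stock is at most $1-\eta$, unless there was a refill of height at least $h$, or the demand was at most $\eta$. In these two cases the extra stock is worth at most $h(x')$. \qed

\subsection{Proof of Lemma~\ref{ghost}}
Apply Lemma~\ref{itp} to the ghost demand alone, with capacity $1/8$ and the best initial stock. Every resulting piece with real demand at most $7/8$ is a route. At most one piece is heavier, and its total demand is at most $9/8$. If the midpoint of its demand is ghost demand, cut there. Otherwise cut at the ghost customers that border the maximal run of real demand around the midpoint. All parts then have demand at most $1$. \qed

\end{document}
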